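# Inverse freezing needs a threshold of frustration in the Hopfield fermionic Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hopfield fermionic Ising spin glass interpolates between trivial randomness and strong frustration as the number $a$ of patterns per site grows. Replica calculations have suggested that it shows inverse freezing for every $a>0$, and that its pattern-ordered phase never melts on cooling. We study the model rigorously, without replicas, and prove that a first order inverse transition exists for every $a>0$. For large $a$ it is inverse freezing. For small $a$ there is no inverse freezing at any temperature, and it is pattern order that melts on cooling. The window of chemical potentials where this happens has width asymptotic to $(4a/e)\exp[-\sqrt{\ln(4/3)/a}\,]$. This law is set by an equilibrium phase in which two patterns condense together.

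## I. Introduction

In an inverse transition, cooling takes a system from an ordered phase to a disordered one. The transition is called inverse freezing when the ordered phase is a spin glass (SG), and inverse melting when the order is conventional. In the mean field Blume–Capel model, inverse melting is obtained by giving the interacting states an extra degeneracy [1]. Replica solutions of the Ghatak–Sherrington model [2] and of the fermionic Ising spin glass [3] show inverse freezing without it.

To isolate the role of frustration, Magalhães, Zimmer and Morais [4] introduced the Hopfield fermionic Ising spin glass (HFISG), whose frustration is tuned by the pattern ratio $a$. They solved the one-step replica symmetry breaking equations numerically, with one condensed pattern. They concluded that the boundary between the SG and the paramagnet (PM) is reentrant at any level of frustration, and that the reentrance fades as $a\to0$. They found no reentrance between the Mattis phase and the PM. The calculation was later extended to transverse fields [5] and to spin-1 variables in random fields [6], where the same conclusions were drawn.

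Little is known rigorously. For Gaussian couplings there are a Parisi formula [7] and interpolation derivations of the replica expressions [8]. For the Hopfield model with Ising spins, the high temperature region [9] and the retrieval states at small $a$ [10] are understood. Its free energy was recently determined at all temperatures, and one condensed pattern suffices to compute it [11]. These works leave three questions open for the HFISG. Does an inverse transition exist for every $a>0$? Which phase melts? How fast does the effect vanish as $a\to0$?

The purpose of this paper is to answer the first and third questions, and the second for both small and large $a$. No assumption is made on replica symmetry or on the number of condensed patterns.

Several ingredients are borrowed. The radial decomposition of the Hubbard–Stratonovich field is used in Ref. [11], and the combination of second moments with concentration is standard in spin glass theory. Selecting among degenerate ground states by their cheapest excitations is the principle of Ref. [12]. Mixtures of patterns go back to Ref. [13], and continuity of the free energy as $a\to0$ to Ref. [14]. Inhomogeneity is known to cause inverse melting on sparse graphs [15].

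Section II defines the model and its paramagnetic phase. Section III states and discusses the results, and Section IV concludes. The proofs are in the appendices.

## II. Model

The Hamiltonian is

$$\hat H=-\frac12\sum_{i\ne j}J_{ij}\hat S_i\hat S_j,\qquad J_{ij}=\frac1N\sum_{\nu=1}^p\xi_i^\nu\xi_j^\nu,\qquad J_{ii}=0,\tag{1}$$

with $\hat S_i=\hat n_{i\uparrow}-\hat n_{i\downarrow}$. The entries of the $N\times p$ matrix $\xi$ are independent uniform signs, and $p/N\to a>0$. These are the units of the phase diagrams of Ref. [4]. By particle–hole symmetry we take the chemical potential $\mu\ge0$.

With $\beta=1/T$, the grand partition function is $(1+e^{2\beta\mu})^NZ$, where

$$Z=\sum_{S\in\{0,\pm1\}^N}e^{-\beta E(S)},\qquad E(S)=D|S|^2-\tfrac12S\cdot JS,\qquad e^{\beta D}=2\cosh\beta\mu .\tag{2}$$

Thus $0\le D-\mu\le Te^{-2\beta\mu}$. We call $|S|^2/N$ the density. The Mattis overlaps are $m=\xi^{\mathsf T}S/N$, and the overlap of two independent Gibbs samples is $q=S\cdot S'/N$. Gibbs and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$.

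The pressure is $P=\lim N^{-1}\mathbb E\ln Z$. By equicontinuity, any sequence of sizes has a subsequence along which $P$ and the restricted pressures used below converge for all parameters. We fix any such subsequence. The results hold for every choice.

Set $\zeta=e^\lambda=e^{-\beta(D+a/2)}$ and $\phi(u)=\ln(1+2\zeta\cosh u)$. Up to a factor $e^{o(N)}$, $Z$ is the average of $\exp\sum_i\phi((\xi z)_i)$ over a centered Gaussian vector $z\in\mathbb R^p$ with covariance $\beta/N$ times the identity. Let $Z(v)$ be the same average over the sphere $|z|^2=v$, and let $F(v,\lambda)$ be its pressure. Laplace's method gives

$$P=\max_{v>0}\,[F(v,\lambda)-I(v)],\qquad I(v)=\tfrac12\left[Tv-a-a\ln(Tv/a)\right].\tag{3}$$

By Jensen's inequality, $F\le\bar F:=\ln(1+2\zeta e^{v/2})$. Define

$$A(v)=\bar F-I(v),\qquad \rho(v)=\frac{2\zeta e^{v/2}}{1+2\zeta e^{v/2}} .$$

Then

$$2A'=\rho+a/v-T,\qquad 4v^2A''=v^2\rho(1-\rho)-2a.\tag{4}$$

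A *stable solution* is a point $v_1$ such that

$$A'(v_1)=0,\qquad A''(v_1)\le0,\qquad \rho(v_1)v_1\le\sqrt a .\tag{5}$$

This is the saddle point $q=m=0$ of Ref. [4], with $\bar q=\rho(v_1)$. The last inequality is its de Almeida–Thouless condition $\beta\bar q(1+\sqrt a)\le1$. There is at most one stable solution (Appendix A).

We call $(T,\mu)$ *paramagnetic* if a stable solution exists and gives the true pressure, $P=A(v_1)$. The *inverse window* $\mathcal W_a$ is the set of $\mu$ for which the system is paramagnetic at some temperature and not paramagnetic at a higher one.

## III. Results

Statements about configurations hold with probability tending to one, over both the disorder and the Gibbs measure. The limit $N\to\infty$ is always taken first.

**Theorem 1.** *For every $a>0$ there are $\mu_0\ge1/2$ and $T_1,c,C,\gamma>0$ such that the following hold for $T\le T_1$.*

*(i) The system is paramagnetic exactly when $\mu\ge\mu_c(T)$, where $\mu_c$ is continuous and*

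$$\mu_0+cTe^{-(\mu_0-\gamma)/T}\le\mu_c(T)\le\mu_0+CT.\tag{6}$$

*(ii) The density jumps at $\mu_c(T)$. Above it $\mathbb E\langle q^2\rangle\to0$, and below it $\liminf\mathbb E\langle q^2\rangle>0$.*

*(iii) If $a$ exceeds an absolute constant $a_1$, then $\max_\nu|m_\nu|\to0$ for $\mu<\mu_c(T)$, so the ordered phase is a spin glass.*

Hence, for $\mu$ slightly above $\mu_0$, the system is paramagnetic at the lowest temperatures and orders on heating.

The mechanism is a sum rule. At zero-temperature coexistence the ordered ground state has $E=o(N)$, so its local fields $S_i(JS)_i$ average to $2\mu_0$ over the magnetic sites. Making one such site nonmagnetic therefore costs $\mu_0$ on average, which is exactly the excitation gap of the PM. Any spread of the local fields gives the ordered phase cheaper excitations, and so more entropy. For $a>0$ a spread is unavoidable.

For small $a$ the boundary can be computed.

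**Theorem 2.** *There are absolute constants $a_0,T_0>0$ such that, for $a<a_0$ and $T\le T_0$, the paramagnetic region is $\mu\ge\mu_c(T)$ with $\mu_c$ continuous. Put $k=e^{a/(4T^2)}$. Uniformly for $100a\le T\le T_0$,*

$$\mu_c(T)=\tfrac12+Te^{-1/(2T)}\left[\max(3k-4,\;k^2-2)+O(e^{-1/(20T)})\right].\tag{7}$$

*For $T\le100a$, one has $|\mu_c(T)-\frac12|\le2e^{-1/(250a)}$.*

*Fix $1<k<2$ and $2k^2-3k<y<3k-4$, and let $\mu=\frac12+yTe^{-1/(2T)}$. For all sufficiently small $a$, the Gibbs measure is concentrated near the mixtures $(\pm\xi^\nu\pm\xi^{\nu'})/2$, and two Mattis overlaps exceed $1/4$ in modulus.*

The two entries of the maximum in Eq. (7) come from the mixture and from the Mattis state, respectively. At $a=T=0$ and $\mu=1/2$, both states are degenerate with the PM, and the noise from the other patterns lifts the degeneracy. The one-pattern ansatz, which is exact for Ising spins [11], therefore misses a phase of the HFISG.

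The bracket in Eq. (7) changes sign at $k=4/3$, that is, at

$$T_*=\sqrt{\frac{a}{4\ln(4/3)}} .$$

The next result excludes reentrance at all higher temperatures. This includes the neighborhood of the tricritical point, where Ref. [4] places the first order SG/PM line at small $a$.

**Theorem 3.** *After decreasing $a_0$, the following hold for $0<a<a_0$.*

*(i) If $T\ge T_*$ and $(T,\mu)$ is paramagnetic, then so is $(T',\mu)$ for every $T'>T$.*

*(ii) If $\mu\in\mathcal W_a$, then $\max_\nu|m_\nu|>1/4$ at every temperature at which the system is not paramagnetic. In particular, there is no inverse freezing.*

*(iii) As $a\to0$, the inverse window has length*

$$|\mathcal W_a|=(1+o(1))\,\frac{4a}{e}\exp\left[-\sqrt{\frac{\ln(4/3)}{a}}\,\right].\tag{8}$$

The leading term of Eq. (8) is below $10^{-4}$ already at $a=0.01$. A reentrance of this size is easy to miss in a numerical phase diagram.

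## IV. Conclusion

Any positive pattern ratio produces an inverse transition in the HFISG, with no degeneracy imposed by hand. This proves the part of the picture in Ref. [4] that concerns existence, and Eq. (8) gives the exact law of its gradual suppression.

The nature of the transition at weak frustration differs from that picture. Inverse freezing occurs for $a>a_1$ and is absent for $a<a_0$. In the latter range the phases that melt on cooling are pattern-ordered, and the tip of the reentrance belongs to a two-pattern mixture.

The constants $a_0$ and $a_1$ have not been evaluated, and we have not shown that a single threshold separates the two regimes. The results therefore do not contradict the numerical curves of Ref. [4] at the values of $a$ used there. They rule out the extrapolation of those curves to arbitrarily weak frustration.

## Appendix A: The paramagnetic solution

We use three standard facts.

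**(F1)** One has $\|\xi\|^2/N\to(1+\sqrt a)^2$. For $a>1$, the least eigenvalue of $\xi\xi^{\mathsf T}/N$ tends to $(\sqrt a-1)^2$ [16].

**(F2)** For fixed $0<r\le1$, with high probability every vector $x$ with at most $rN$ nonzero entries satisfies

$$|x\cdot Jx|\le\kappa(r)|x|^2,\qquad \kappa(r)=C\left[\sqrt{ar\ln(e/r)}+r\ln(e/r)\right],$$

with $C$ absolute. This is the two-sided singular value bound for sub-Gaussian matrices [17, Theorem 4.6.1], with a union bound over supports.

**(F3)** A convex Lipschitz function of independent signs has Gaussian tails [18]. The logarithm of each partition function below is convex in $\xi$, and $O(\sqrt N)$-Lipschitz on $\{\|\xi\|\le C\sqrt N\}$. It therefore deviates from its mean by $\varepsilon N$ with exponentially small probability.

**Lemma 1.** *If $\rho(v)v\le\sqrt a$ and $A''(v)\le0$, then $A''<0$ on $(0,v)$.*

*Proof.* At points $t\le v$ with $\rho(t)\ge1/3$, we have $t^2\rho(1-\rho)\le2t^2\rho^2\le2a$, strictly if $t<v$. Where $\rho\le1/3$, the function $t^2\rho(1-\rho)$ is strictly increasing. The claim follows from Eq. (4). ∎

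Consequently a stable solution is unique and maximizes $A$ on $(0,v_1]$. Equation (5) also gives $\beta a\le v_1\le\beta(a+\sqrt a)$, so the paramagnetic set is closed.

**Lemma 2.** *One has $F(v,\lambda)=\bar F$ if (a) $\rho v\le\sqrt a$ and $v\le\sqrt6$, or (b) $\rho v^2\le a/4$. In case (b) this remains true when the density is restricted to be at most $2\rho$.*

*Proof.* For most $z$ on the sphere, $\prod_\nu\cosh z_\nu=e^{v/2-o(1)}$. Hence $\mathbb EZ(v)=e^{N\bar F+o(N)}$, with or without the restriction. From $\cosh t\le e^{t^2/2}$,

$$\mathbb EZ(v)^2\le e^{2N\bar F}\,\mathbb E\,e^{Nvrq}.$$

Here $r$ is the scalar product of two uniform unit vectors, with density proportional to $(1-r^2)^{(p-3)/2}$. The spins entering $q$ are independent, and equal $\pm1$ with probability $\rho/2$ each.

In case (a), the spin average is $[1+\rho^2(\cosh vr-1)]^N$. Since $6^{j-1}\le(2j-1)!$,

$$\rho^2(\cosh vr-1)\le a\sum_{j\ge1}\frac{r^{2j}}{2j}=-\frac a2\ln(1-r^2).$$

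The average over $r$ is therefore at most $e^{o(N)}$.

In case (b), the average over $r$ is at most $\exp[N^2v^2q^2/(2p)]$, and the restriction gives $|q|\le2\rho$. Chernoff's bound with parameter $|q|/(2\rho)\le1$ bounds the probability of each value of $q$ by $e^{-Nq^2/(4\rho)}$. That value thus contributes at most

$$\exp[-Nq^2/(8\rho)+o(N)].\tag{A1}$$

In both cases the Paley–Zygmund inequality gives $Z(v)\ge\frac12\mathbb EZ(v)$ with probability $e^{-o(N)}$. Fact (F3) completes the proof. ∎

Fix $\delta\le1/10$ with $\kappa(2\delta)\le1/200$, using the same $\delta$ for all $a\le1$. Call a configuration *dilute* if its density is at most $\delta$, and *dense* otherwise. Let $P_-$ and $P_+$ be the corresponding pressures, so that $P=\max(P_-,P_+)$.

**Lemma 3.** *There is $\beta_1$, uniform for $a\le1$, such that for $\beta\ge\beta_1$ and $D\ge1/4$ a stable solution exists and*

$$P_-=A(v_1)=2e^{-\beta D}\left[1+O\big(\beta^2(1+a)e^{-\beta D}\big)\right].\tag{A2}$$

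*Under the dilute Gibbs measure, the density is at most $6e^{-\beta D/2}<\delta/2$ and $q\to0$.*

*Proof.* By (F2), dilute configurations have $E\ge D|S|^2/2$. Those with density above $r=6e^{-\beta D/2}$ have total weight at most $e^{-rN}(1+2e^{1-\beta D/2})^N\to0$, whereas $S=0$ has weight one.

Given $S$, the field $z$ is Gaussian with mean $\beta m$. For the remaining configurations and large $\beta$, (F1) gives $|z|^2=\beta a+\beta^2|m|^2+o(1)<\beta a+1$.

On $(0,\beta a+1]$ we have $\rho\le4e^{-\beta D}$. By Eq. (4), for large $\beta$ the derivative $A'$ is positive up to $\beta a$ and negative at $\beta a+1$, and its zeros in this interval are at most $2\beta a$. At each zero $\rho v^2\le a/4$, so $A''<0$. There is thus a single zero $v_1$. It is stable and maximizes $A$ on the interval, which gives $P_-\le A(v_1)$. Lemma 2(b) gives the reverse bound. The expansion follows from $v_1=\beta a/(1-\beta\rho)$.

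Since $P_-=A(v_1)$, Markov's inequality for the first moment confines $|z|^2$ near $v_1$ and the density below $2\rho$. The estimate leading to (A1) is continuous in the two radii. Markov's inequality for pairs then excludes $|q|\ge\varepsilon$. ∎

For $\beta\ge\beta_1$, the difference $P_+-P_-$ is nonincreasing in $D$. Its slope is at most $-\beta\delta/2$ when $D\ge1/4$. The configuration $\xi^1$ gives

$$P_+\ge\beta(\tfrac12-D).\tag{A3}$$

For $D\le1/4$ and large $\beta$ the system is therefore dense. It is also not paramagnetic, because any stable solution has $\rho<T$ and $A(v_1)\le-\ln(1-T)$.

It follows that $P_+-P_-$ has a unique zero $\mu_c(T)$, continuous in $T$. The system is paramagnetic exactly for $\mu\ge\mu_c(T)$. The density jumps there, and $q\to0$ for $\mu>\mu_c(T)$.

## Appendix B: Reentrance at every pattern ratio

This appendix completes the proof of Theorem 1. Constants may depend on $a$, except in part 4.

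### 1. Spread of the local fields

**Lemma 4.** *There is $c_1>0$ such that, with high probability, every dense $S$ and every real $b$ satisfy*

$$\sum_{i:S_i\ne0}|S_ih_i-b|\ge c_1N,\qquad h=JS .$$

*Proof.* With high probability, any two rows of $\xi$ agree in at least $p/3$ columns and disagree in at least $p/3$ columns. We bound the probability that this holds and the claim fails.

Fix $S$, and change the signs of rows so that its nonzero entries equal $1$. The $m_\nu$ are independent, and $\mathbb P(\sqrt N|m_\nu|<t)\le Ct+o(1)$. Choose $t$ so small that, with probability at least $1-4^{-N}$, at most $p/6$ indices have $\sqrt N|m_\nu|<t$.

Choose $n=\lfloor\delta N/2\rfloor$ disjoint pairs $(i,j)$ in the support of $S$. Condition on the unpaired rows and on all sums $\xi_i^\nu+\xi_j^\nu$. This fixes $m$ and the columns in which each pair disagrees. The differences

$$h_i-h_j=\sum_\nu(\xi_i^\nu-\xi_j^\nu)m_\nu$$

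are then independent sums of independent signs. Each has at least $p/6$ coefficients of modulus at least $2t/\sqrt N$.

A sum of signs with $\ell$ coefficients of modulus at least $s$ lies in any open interval of length $2s$ with probability at most $\ell^{-1/2}$ [19]. Thus $\mathbb P(|h_i-h_j|\le\varepsilon)\le C\varepsilon/t+o(1)$. For small $\varepsilon$, the probability that this happens for half of the pairs is at most $4^{-N}$. Otherwise the sum in the lemma is at least $\varepsilon n/2$ for every $b$. A union bound over the $3^N$ configurations concludes the proof. ∎

### 2. Position of the boundary

Let $G(D)$ be the limit of $N^{-1}\mathbb E\max(-E)$ over dense configurations. Its slope lies in $[-1,-\delta]$, and $G\le TP_+\le G+T\ln3$. Let $\mu_0$ be its zero. The configuration $\xi^1$ and (F1) give $1/2\le\mu_0\le1/2+\sqrt a$. If $\mu\ge\mu_0+T(\ln3)/\delta$, then $P_+\le0<P_-$. This is the upper bound in Eq. (6).

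Let $S^*$ be a dense minimizer at $D=\mu_0$. Since $E(S^*)=o(N)$, (F2) forces its density above $2\delta$. On its support put $x_i=S_i^*h_i-2\mu_0$. Then

$$\sum x_i=-2E(S^*)=o(N),\qquad\sum|x_i|\ge c_1N,\qquad\sum x_i^2\le CN .$$

The negative parts of the $x_i$ sum to at least $c_1N/3$. Put $\gamma=\min(c_1/6,1/4)$. By the Cauchy–Schwarz inequality there is a set of $c_2N$ sites with $x_i\le-\gamma$, where $0<c_2\le\delta$.

Now let $D\ge\mu_0$. Set each of these spins to zero independently with probability $\epsilon=e^{-\beta(\mu_0-\gamma)}$. Every resulting configuration is dense. A single removal costs $S_i^*h_i-D\le\mu_0-\gamma$. Since $J_{ii}=0$, the mean interaction between removals is $O(\epsilon^2N)$. The entropy per chosen site is at least $\epsilon\ln(1/\epsilon)+\epsilon-\epsilon^2$. For large $\beta$, the Gibbs variational principle gives

$$P_+\ge-\beta(D-\mu_0)+\tfrac12c_2e^{-\beta(\mu_0-\gamma)} .$$

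On the other hand, $P_-\le3e^{-\beta\mu_0}$ by Eq. (A2). Together with $D-\mu\le Te^{-2\beta\mu}$, this proves the lower bound in Eq. (6).

### 3. The dense phase is frozen

Let $\mu<\mu_c(T)$ and $\beta\delta>1$, and suppose that $\mathbb E\langle q^2\rangle\to0$ along a subsequence. Put $Y=\sqrt N\,m_1$. Symmetry among the patterns and (F1) give $\mathbb E\langle Y^2\rangle\le C$.

Let $\langle\cdot\rangle'$ be the Gibbs measure with the factor $e^{\beta Y^2/2}$ removed. It is independent of $\xi^1$. Its density with respect to $\langle\cdot\rangle$ is at most

$$\langle e^{\beta Y^2/2}\rangle'=\langle e^{-\beta Y^2/2}\rangle^{-1}\le e^{\beta\langle Y^2\rangle/2},\tag{B1}$$

which is bounded in probability. So under $\langle\cdot\rangle'$ too, configurations are dense and $q\to0$.

Apply the central limit theorem over $\xi^1$ to two samples. For bounded continuous $\psi$ and a standard Gaussian $g$, it gives

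$$\langle\psi(Y)\rangle'-\big\langle\mathbb E_g\,\psi(g|S|/\sqrt N)\big\rangle'\to0\quad\text{in }L^2 .$$

Take $\psi(y)=\min(M,e^{\beta y^2/2})$. The second term is asymptotically at least $\mathbb E\min(M,e^{g^2/2})$, which diverges with $M$. This contradicts the boundedness of (B1).

### 4. No Mattis order at large $a$

Delete the pattern $\nu$. Let $Z'(t)$ be the resulting partition function in the field $t\xi^\nu$, with $|t|\le1$. For small $T_1$ and $\mu<\mu_c(T)$ we have $T\le1$ and $D\le\sqrt a+2$. We claim that, for large $a$,

$$T\,\mathbb E\ln Z'(t)\le T\,\mathbb E\ln Z'(0)+Nt^2/4+o(N).\tag{B2}$$

Add $\varepsilon N$ sites to the zero-field system, keeping the normalization $1/N$, with $\varepsilon=\pi t^2/[2(\sqrt a-1)^2]\le1$. By Jensen's inequality, each new site $j$ increases $T\mathbb E\ln Z'$ by at most $T\ln3+\mathbb E\langle S_jh_j\rangle$, computed in the enlarged system. Exchangeability bounds the last term by $\mathbb E\|J\|\le C\sqrt a$, with $C$ absolute.

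For a lower bound, fix the new spins at $1$. They cost $D\varepsilon N$, and their mutual interaction has mean zero. They exert on the old spins the field $\xi w$, where $w_\sigma=N^{-1}\sum_{j\text{ new}}\xi_j^\sigma$. By the central limit theorem in quadratic mean, the $w_\sigma$ can be replaced by independent Gaussians of variance $\varepsilon/N$ at a cost $o(N)$.

Given $\xi$, the field is now Gaussian, with covariance at least $\pi t^2/2-o(1)$ times the identity by (F1). The logarithm of the partition function is convex in the field. By Jensen's inequality its mean can only decrease if we pass to independent Gaussians of variance $\pi t^2/2$, and then replace their moduli by the mean value $|t|$. The result is the field in $Z'(t)$.

The difference in (B2) is therefore at most $\varepsilon N(T\ln3+D+C\sqrt a)+o(N)$. This proves the claim for $a>a_1$.

The configurations with $m_\nu=t$ have weight at most

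$$e^{-\beta Nt^2/2}Z'(t)\le e^{-\beta Nt^2/4+o(N)}Z .$$

By (F3), this holds simultaneously for the polynomially many pairs $(\nu,t)$. Theorem 1 follows. ∎

## Appendix C: Low temperature expansion at weak frustration

Constants in this appendix are absolute. The *reference states* are $0$, $(\pm\xi^\nu\pm\xi^{\nu'})/2$ with $\nu\neq\nu'$, and $\pm\xi^\nu$. Their densities tend to $f=0$, $1/2$ and $1$, respectively.

### 1. Localization

**Lemma 5.** *There is $\varepsilon>0$ such that, for small $a$ and with high probability, every $S$ with $E(S)\le\varepsilon N$ at $D=1/2$ differs from a reference state on at most $\delta N$ sites.*

*Proof.* By (F1), $|m|\le2$ and

$$|S-\xi m|^2=|S|^2-2N|m|^2+|\xi m|^2\le2E(S)+C\sqrt a\,N .$$

Let $d$ be the distance to $\{0,\pm1\}$, truncated at $1$. Symmetrization, contraction and bounded differences [18] give

$$\sup_{|z|\le2}\Big|\frac1N\sum_id((\xi z)_i)-\bar d(z)\Big|\le C\sqrt a,\qquad\bar d(z)=\mathbb E\,d((\xi z)_1).$$

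Thus $\bar d(m)$ is small when $\varepsilon$ and $a$ are small.

Consider any bounded sequence of vectors with $\bar d\to0$, and order their coordinates by decreasing modulus. Along a subsequence, the associated sums of signs converge in law to $\sum_\nu z_\nu\xi_1^\nu+\sigma g$. Here $z$ is the coordinatewise limit, $g$ is Gaussian, and $\sigma^2$ is the squared norm lost in the limit.

This law is supported on $\{0,\pm1\}$. Hence $\sigma=0$, and the convergence is in norm. Three nonzero coordinates would give at least four support points. The moduli of the nonzero coordinates must therefore be $(1)$ or $(\frac12,\frac12)$, or there are none.

So $m$ is as close as we wish to a vector $z$ for which $\xi z$ is a reference state. The bound $|S-\xi z|\le|S-\xi m|+\|\xi\||m-z|$ finishes the proof. ∎

Put $\eta=\min(\varepsilon/4,1/100)$ and assume $|D-1/2|\le\eta$. The configurations outside these neighborhoods have pressure at most $\ln3-3\beta\eta$. By (A3) they are negligible in $P_+$ for $T\le2T_0$, if $T_0$ is small enough.

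### 2. Expansion around a reference state

Assume also $\beta a\le1/100$ and $T\le1/100$. Let $S^0$ be a reference state of density $f$, and put $h=JS^0$. If $S=S^0+x$ differs from $S^0$ on $n$ sites, then

$$E(S)-E(S^0)=\sum_ie_i(S_i)-\tfrac12x\cdot Jx,\qquad e_i(s)=D\big(s^2-(S_i^0)^2\big)-h_i(s-S_i^0).$$

For $n\le rN$, the quadratic term is at most $2\kappa(r)n$ in modulus.

The patterns that define $S^0$ contribute $S_i^0+o(1)$ to $h_i$. The other patterns have $\sum m_\nu^2\to fa$ and $\max|m_\nu|\to0$. The central limit theorem at two sites then shows that, on each class of sites, the empirical law of $h_i-S_i^0$ tends to a centered Gaussian of variance $fa$. Since $|h|^2\le CN$, averages of Lipschitz functions converge as well.

In particular $E(S^0)/N\to f(D-1/2)$. With $g$ standard Gaussian, the two excitation energies at a site have the following limit laws:

- $D\pm\sqrt{fa}\,g$ at a nonmagnetic site;
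- $1-D+\sqrt{fa}\,g$ and $2+2\sqrt{fa}\,g$ at a magnetic site.

All have mean at least $0.49$ and variance at most $4a$.

Put $r=e^{-0.4\beta}$. Since $2\kappa(\delta)+T\le0.02$, the terms with $rN<n\le\delta N$ have total relative weight at most

$$e^{-rN}\prod_i\Big(1+\sum_{s\ne S_i^0}e^{-\beta(e_i(s)-0.02)}\Big)\le\exp\left[-N\big(r-2e^{-0.45\beta}-o(1)\big)\right]\to0 .$$

The same bound covers all terms with $n>rN$ when the quadratic term is dropped. For $n\le rN$, dropping it changes the pressure by at most $2\beta r\kappa(r)=O(e^{-0.55\beta})$.

The remaining sum factorizes over the sites. Replacing each $\ln(1+t)$ by $t$ costs $O(e^{-0.9\beta})$. The neighborhood of $S^0$ therefore has pressure $\Psi_f+O(e^{-0.55\beta})$, where

$$\Psi_f=f\beta(\tfrac12-D)+k^{2f}\left[fe^{-\beta(1-D)}+2(1-f)e^{-\beta D}\right].\tag{C1}$$

Apply (F3) conditionally on the defining patterns. The estimate then holds simultaneously for all $O(N^2)$ reference states, and

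$$P_+=\max(\Psi_{1/2},\Psi_1)+O(e^{-0.55\beta}),\qquad P_-=\Psi_0+O(e^{-0.55\beta}).\tag{C2}$$

### 3. Proof of Theorem 2

By Eq. (C2), coexistence occurs at $\mu=\frac12+yTe^{-\beta/2}$ with $y=O(k^2)$. Here $k^2\le e^{\beta/200}$. Up to errors $O(e^{-\beta/20})$,

$$e^{\beta/2}\Psi_0=2,\qquad e^{\beta/2}\Psi_{1/2}=\tfrac12(3k-y),\qquad e^{\beta/2}\Psi_1=k^2-y .$$

Equating $P_+$ and $P_-$ gives Eq. (7). The middle expression is strictly the largest exactly when $2k^2-3k<y<3k-4$, and this interval is nonempty for $1<k<2$. Near a mixture, two overlaps have modulus at least $1/2-2\delta-o(1)>1/4$.

Finally, let $\beta_2=1/(100a)$ and $D=\frac12+e^{-0.4\beta_2}$. Equation (C2) gives $P_+<0$ at $\beta_2$. Since $TP_+$ is nondecreasing in $T$ at fixed $D$, we have $P_+<0<P_-$ for all $\beta\ge\beta_2$. At $D=\frac12-e^{-0.4\beta}$, Eqs. (A2) and (A3) give $P_+>P_-$. These two bounds prove the estimate for $T\le100a$. ∎

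## Appendix D: An inequality for trivial randomness

Put $\theta=\beta\mu$, $Q=\cosh^2(\theta/2)$ and $\tau=\tanh(\theta/2)$. For $u\ge0$ define

$$X=\frac{\sinh^2(u/2)}{Q},\qquad L=\ln(1+X),\qquad K=\frac{(1+X)L}{X}\ge1 .$$

At $a=0$ one has $L=\phi(u)-\phi(0)$, and the one-pattern pressure is $P^0=\max_u[\phi(u)-Tu^2/2]$. At $u=0$ we set $K=1$ and $2L/u^2=1/(2Q)$, by continuity.

**Lemma 6.** *If $u\ge0$ maximizes $2L/u^2$, then $\theta\tau<K$.*

*Proof.* If $Q\le3/2$, then $\theta\tau\le\operatorname{arccosh}(2)/\sqrt3<1$. Let $Q>3/2$. Since

$$\frac{2L}{u^2}=\frac1{2Q}\left[1+\Big(\frac1{12}-\frac1{8Q}\Big)u^2+O(u^4)\right],$$

a maximizer is positive. With $s=u/2$, stationarity reads $s\coth s=K$.

We first show that $X>2Q-3$. Define $\tilde s(X)$ by $\sinh^2\tilde s=X(3+X)/2$, and let $R(X)=\tilde s-K\tanh\tilde s$. Then $R(0)=0$. Using $L/X\ge2/(2+X)$,

$$\frac{XR'}{\tanh\tilde s}=\frac LX\,\frac{X^2+3X+3}{(2+X)(3+X)}-\frac{3}{2(3+X)}\ge\frac{X^2}{2(3+X)(2+X)^2}>0 .$$

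Thus $\tilde s\coth\tilde s>K=s\coth s$. It follows that $s<\tilde s$, which is $X>2Q-3$.

Let $\hat\mu(\theta)=\theta\max_u2L/u^2$. Stationarity and the bound just proved give

$$2\hat\mu=\frac\theta K\left[1-\frac{Q-1}{Q(1+X)}\right]>\frac\theta K\,\frac{1+\tau^2}{2}\ge\frac{\theta\tau}{K}.\tag{D1}$$

It remains to show that $\hat\mu<1/2$.

As $\theta\to\infty$ we have $X\to\infty$. Stationarity gives $L=s+o(1)$, and the definition of $X$ gives $L=2s-\theta+o(1)$. Hence $u=2\theta+o(1)$. For large $\theta$, therefore,

$$L=u-\theta+\ln\frac{(1+e^{\theta-u})(1+e^{-\theta-u})}{(1+e^{-\theta})^2}<u-\theta\le\frac{u^2}{4\theta},$$

so $\hat\mu<1/2$ there.

Suppose $\hat\mu$ reached $1/2$ in the range $Q>3/2$, and take the largest such $\theta$. By (D1), $\theta\tau<K$ at this point. At fixed $u$,

$$\theta\,\partial_\theta\ln(\theta L)=1-\theta\tau/K>0 .$$

So $\hat\mu>1/2$ immediately to the right, a contradiction. ∎

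## Appendix E: Absence of reentrance above $T_*$

The paramagnetic set is closed. To prove Theorem 3(i), it suffices to show that a paramagnetic point with $T\ge T_*$ remains paramagnetic under a small increase of $T$.

### 1. The range $T_*\le T\le T_0$

Only $\mu=\mu_c(T)$ needs attention. Here $1\le k\le4/3$ and $\mu=\frac12+O(e^{-\beta/2})$. By Eq. (C1), up to $O(e^{-0.55\beta})$,

$$T(\Psi_f-\Psi_0)=f\left[\tfrac12-\mu+Te^{-\beta/2}y_f(k)\right],\qquad y_{1/2}=3k-4,\quad y_1=k^2-2 .$$

The temperature derivative of the bracket is

$$e^{-\beta/2}\left[(1+\beta/2)\,y_f-2k(\ln k)\,y_f'\right]\le-\tfrac12e^{-\beta/2}.$$

Indeed, both terms are nonpositive. The first is at most $-1/2$ unless $f=1/2$ and $k>7/6$, and in that case the second is.

At fixed $\mu$, the functions $TP_\pm+D-\mu$ are convex in $T$, since up to a constant they are minus restricted grand potentials. Bound their one-sided derivatives by difference quotients with step $e^{-\beta/40}$, and use Eq. (C2). The resulting error is $O(\beta^4e^{-\beta/2-\beta/40})$. For small $T_0$, the right derivative of $T(P_+-P_-)$ is therefore negative, as required.

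### 2. The range $T\ge T_0$

For $T\ge2$ and small $a$, every zero of $A'$ is at most $a$, and $A''<0$ there. The zero is thus unique and is the global maximum of $A$. By Lemma 2(a), the system is paramagnetic.

For the remaining temperatures we compare with $P^0$. At fixed $\zeta$, keeping only one pattern gives the lower bound in

$$P^0(T,\zeta)\le P(T,\zeta)\le P^0(\tilde T,\zeta)-\frac a4\ln a,\qquad\tilde T=\frac{T(1-\sqrt a)}{(1+\sqrt a)^2}.$$

For the upper bound, insert $\phi(u)\le P^0(\tilde T,\zeta)+\tilde Tu^2/2$, use (F1), and integrate over $z$. Hence $P\to P^0$ locally uniformly as $a\to0$.

Suppose the claim fails along a sequence $a_n\to0$, at paramagnetic points $(T_n,\mu_n)$ with $T_0\le T_n\le2$. We may assume $(T_n,\zeta_n)\to(T,\zeta)$. Put $w=2\zeta/(1+2\zeta)$. Since $v_1\to0$, the point $u=0$ maximizes $\phi(u)-Tu^2/2$, and $w\le T$. Along lines of constant $\mu$,

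$$b:=d\lambda/dT=\beta^2(\mu\tanh\beta\mu+a/2).$$

*The stable solution continues to higher temperatures.* There are two cases.

If $w<T$, Eq. (4) shows that all zeros of $A'$ in a fixed small interval $(0,v_0]$ are $O(a)$. For large $n$ and temperatures near $T_n$ there is thus exactly one, and it is strictly stable.

If $w=T$, then $T=1/(2Q)$ and $u=0$ maximizes $2L/u^2$. Lemma 6 gives

$$bw(1-w)\to\theta\tau<1.\tag{E1}$$

Keep $t=T_nv_1$ fixed, and note that $2\beta A'(\beta t)=\beta\rho(\beta t)+a/t-1$. Moreover,

$$\partial_T\ln[\beta\rho(\beta t)]=-\beta+(1-\rho)(b-\beta^2t/2)\to-\beta(1-\theta\tau)<0 .$$

Slightly above $T_n$ we therefore have $A'(\beta t)<0$, and at that point $\rho v<t-a\le\sqrt a$. Between the first zero of $A'$ and $\beta t$ there is a point with $A''<0$. By Lemma 1, that zero is a nondegenerate stable solution. By uniqueness it depends continuously on the temperature down to $T_n$.

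*The derivative of the excess pressure.* In both cases, Lemma 2(a) gives $\Delta:=P-A(v_1)\ge0$ slightly above $T_n$. By assumption $\Delta$ vanishes at $T_n$ but not on any interval to its right. So there are temperatures arbitrarily close to $T_n$ at which $\Delta>0$ and the right derivative $\Delta'$ is positive. We work at such temperatures.

By Eq. (3), $P-\frac a2\ln T$ is a maximum of convex functions of $(T,\lambda)$. The rule for differentiating a maximum gives

$$\Delta'=-\tfrac12(v-v_1)+b\,[\hat\rho-\rho(v_1)],\tag{E2}$$

where $v$ is a maximizer in Eq. (3) and $\hat\rho\in\partial_\lambda F(v,\lambda)$. Since $A(v)\ge P>A(v_1)$, we have $v>v_1$. The vector $(-v/2,\hat\rho)$ is a subgradient of $P-\frac a2\ln T$. It is thus bounded, and we may assume that it converges.

*Case $\lim v>0$.* Then $\zeta>0$, because $P^0$ does not depend on $T$ at $\zeta=0$. The limit of the subgradients is a subgradient of $P^0$. It is therefore an average of the vectors $(-u^2/2,\partial_\lambda\phi(u))$ over maximizers of $\phi(u)-Tu^2/2$, with positive weight on $u>0$.

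Each such $u>0$ maximizes $2L/u^2$ and satisfies $u^2/2=\beta L$. Its contribution to Eq. (E2) is

$$-u^2/2+b\,[\partial_\lambda\phi(u)-w]=\beta L\,(\theta\tau/K-1)<0,$$

by Lemma 6. The point $u=0$ contributes zero. This contradicts $\Delta'>0$.

*Case $v\to0$.* If $w<T$, then $v_1$ maximizes $A$ on $(0,v_0]$, contrary to $A(v)>A(v_1)$. So $w=T$, and (E1) applies.

At fixed $v$, regard $\Gamma=\bar F-F\ge0$ as a function of $\lambda\in\mathbb R$. Put $n(u)=\partial_\lambda\phi(u)$. For every $\lambda$,

$$|n(u)-n(0)|\le u^2/8,\qquad|\rho(v)-n(0)|\le v/8 .$$

One has $\partial_\lambda^2\bar F=\rho(1-\rho)$. At finite $N$, the second derivative $\partial_\lambda^2F$ is at least the Gibbs average of $N^{-1}\sum_in(u_i)(1-n(u_i))$, where $u=\xi z$. By (F1), for small $a$ this gives $\Gamma''\le v/2$ in the sense of distributions. A nonnegative function on $\mathbb R$ with this property satisfies $|\Gamma'|^2\le v\Gamma$, for both one-sided derivatives.

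At the actual value of $\lambda$, the facts $A'(v_1)=0$ and $A''\le1/16$ give

$$\Gamma=A(v)-P<A(v)-A(v_1)\le(v-v_1)^2/32 .$$

Hence $|\hat\rho-\rho(v)|\le\sqrt v\,(v-v_1)$. Since $\rho'=\rho(1-\rho)/2$, Eqs. (E1) and (E2) yield

$$\Delta'=-\tfrac12(v-v_1)\,[1-\theta\tau+o(1)]<0 .$$

This contradiction proves Theorem 3(i).

### 3. The inverse window

Let $W$ denote the leading term in Eq. (8), and put $\beta_*=1/T_*$. For $\beta=\beta_*+s$ with $s\ge0$ bounded, $3k-4=(2+o(1))a\beta_*s$. Equation (7) becomes

$$\mu_c-\tfrac12=ae^{-\beta_*/2}\left[2se^{-s/2}+o(1)\right].$$

The bracket is largest at $s=2$, where it equals $4/e$. For all $\beta_*\le\beta\le1/(100a)$, the main term of $\mu_c-\frac12$ in Eq. (7) lies between $0$ and $Ca\,s\,e^{-0.49s-\beta_*/2}$. The error term is $o(W)$, and so is $|\mu_c-\frac12|$ for $T\le100a$. Therefore

$$\sup_{T\le T_*}\mu_c=\tfrac12+W+o(W),\qquad\inf_{T\le T_*}\mu_c=\tfrac12+o(W),\qquad\mu_0=\tfrac12+o(W).$$

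Every $\mu$ strictly between $\mu_0$ and this supremum belongs to $\mathcal W_a$. Conversely, if $\mu\in\mathcal W_a$, the system leaves the paramagnetic set on heating at some temperature. By part (i) this temperature lies below $T_*$, and there $\mu=\mu_c(T)$. This proves part (iii).

In particular, $\mathcal W_a$ shrinks to the point $1/2$, while Eq. (7) keeps $\mu_c(T_0)$ a fixed distance below $1/2$. For $\mu\in\mathcal W_a$ the system is thus paramagnetic at $T_0$, and by part (i) at all higher temperatures.

At a non-paramagnetic point below $T_0$ we have $|D-1/2|\le\eta$ and $P_+>P_-$. By Lemma 5, the Gibbs measure is concentrated near the nonzero reference states, where $\max_\nu|m_\nu|\ge1/2-2\delta-o(1)>1/4$. This proves part (ii). ∎
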